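\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Hypothesis}{Hypothesis}
\numberwithin{equation}{section}

\newcommand{\e}{\epsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\Pro}{\mathbb P}
\newcommand{\reals}{\mathbb R}

\title{A short proof of the large deviation principle\\ for the Langevin equation with strong damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cerrai and Freidlin proved that the Langevin equation with strong, state-dependent damping has, after a change of time, the same large deviations as the corresponding first order equation. We derive their theorem from one application of It\^o's formula to an explicit Lyapunov function. The computation shows that the solutions of the two equations, driven by the same noise, are exponentially equivalent.

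The argument also covers degenerate noise, matrix-valued friction and a mass that vanishes at an arbitrary rate.
\end{abstract}

\section{Introduction}
\label{sec1}

A particle in $\reals^d$ subject to a force $b$, a friction of size $\e^{-1}$ and a white noise of size one moves according to the Langevin equation
\begin{equation}
\label{original}
\ddot q^{\,\e}(t)=b(q^\e(t))-\frac{\alpha(q^\e(t))}{\e}\,\dot q^{\,\e}(t)+\sigma(q^\e(t))\dot B(t),
\qquad q^\e(0)=q,\quad \dot q^{\,\e}(0)=p,
\end{equation}
where $B$ is a Brownian motion in $\reals^r$. It needs a time of order $\e^{-1}$ to travel a distance of order one. The rescaled position $q_\e(t)=q^\e(t/\e)$ solves
\begin{equation}
\label{second}
\left\{\begin{array}{l}
\e^2\ddot q_\e(t)=b(q_\e(t))-\alpha(q_\e(t))\dot q_\e(t)+\sqrt\e\,\sigma(q_\e(t))\dot w(t),\\[2mm]
q_\e(0)=q,\qquad \dot q_\e(0)=p/\e,
\end{array}\right.
\end{equation}
with the Brownian motion $w(t)=\sqrt\e\,B(t/\e)$. Dropping the inertial term leaves the It\^o equation
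\begin{equation}
\label{first}
dg_\e(t)=\frac{b(g_\e(t))}{\alpha(g_\e(t))}\,dt+\sqrt\e\,\frac{\sigma(g_\e(t))}{\alpha(g_\e(t))}\,dw(t),\qquad g_\e(0)=q.
\end{equation}
The main theorem of Cerrai and Freidlin \cite[Theorem 2.1]{cf} states that $\{q_\e\}$ satisfies the same large deviation principle as $\{g_\e\}$. The purpose of this note is to give a short proof of that theorem.

\medskip

The proof in \cite{cf} uses the weak convergence method. It passes to a controlled equation and solves for the velocity by variation of constants. Because $\alpha$ depends on the position, this produces a stochastic convolution whose kernel is not adapted. The convolution is treated as a pathwise integral, its moments are bounded together with those of the position and the velocity, and six remainder terms are then estimated.

Several extensions have appeared since. Cheng, Li and Liu \cite{cll} obtained moderate deviations for \eqref{second}. Cerrai and Xie \cite{cx} treated wave equations with variable friction, again by weak convergence, through a priori bounds and tightness for the controlled equation. The work closest in spirit to this note is that of Nguyen and Yin \cite{ny1,ny2} on second order equations in a random environment. They also draw on the large deviations of the first order equation, which they transfer by proving exponential tightness and a local large deviation principle.

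\medskip

Here $q_\e$ is compared with $g_\e$ directly. With the momentum $v=\e^2\dot q_\e$, we consider
\[
\Phi=\e+\Big|\,q_\e+\frac{v}{\alpha(q_\e)}-g_\e\Big|^2+|v|^2 .
\]
When the first square is differentiated, the variable friction creates a single singular term, of size $\e^{-2}|v|^2$ times the quantity being squared. As long as that quantity is small, this term is absorbed by the dissipation $-2\alpha\,\e^{-2}|v|^2$ that comes from the second square. It therefore never has to be estimated. As a result, $e^{-ct/\e}\,\Phi(t)^{1/\e}$ is a supermartingale up to an exit time, and Markov's inequality finishes the proof. No controls, stochastic convolutions, tightness arguments or preliminary moment bounds are needed for \eqref{second}.

Two devices are borrowed. Dividing the equation by the friction and integrating by parts, which is what the correction $v/\alpha(q_\e)$ does, is standard in the small mass limit; see Hottovy, McDaniel, Volpe and Wehr \cite{hmvw}, who then identify the term quadratic in the velocity by It\^o's product formula. Applying It\^o's formula to the power $1/\e$ of a regularized squared distance is the classical argument of \cite[Lemma 5.6.18]{dz}. What this note adds is the observation that, once the corrected distance and the momentum are put into the same function, that argument closes in one step.

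\section{The problem and the method}
\label{sec2}

We fix $T>0$ and $q,p\in\reals^d$. The norm of $C([0,T];\reals^d)$ is denoted by $\|\cdot\|$, and for matrices $|\cdot|$ is the Hilbert--Schmidt norm.

\begin{Hypothesis}
\label{H1}
\begin{enumerate}
\item The maps $b:\reals^d\to\reals^d$ and $\sigma:\reals^d\to\reals^{d\times r}$ are Lipschitz continuous, and $\sigma$ is bounded.
\item The friction $\alpha$ is in $C^1_b(\reals^d)$, and $\alpha\geq\alpha_0$ for some constant $\alpha_0>0$.
\end{enumerate}
\end{Hypothesis}

These conditions are weaker than those of \cite{cf}, where $\sigma$ must also be of class $C^1$ and have a bounded inverse. We write
\[
\gamma=1/\alpha,\qquad \bar b=\gamma\, b,\qquad \bar\sigma=\gamma\,\sigma,\qquad K=\sup_{x\in\reals^d}|\nabla\gamma(x)|<\infty .
\]
Equation \eqref{first}, and equation \eqref{second} read as a system for $(q_\e,\dot q_\e)$, have locally Lipschitz coefficients of at most linear growth. Each therefore has a unique global strong solution.

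For $f\in C([0,T];\reals^d)$ let
\begin{equation}
\label{action}
I(f)=\inf\Big\{\frac12\int_0^T|u|^2\,ds\ :\ f(t)=q+\int_0^t\big[\bar b(f)+\bar\sigma(f)u\big]\,ds\ \text{ for all } t\leq T\Big\},
\end{equation}
where $u$ ranges over $L^2(0,T;\reals^r)$ and $\inf\emptyset=+\infty$. This is the action functional of \cite{cf}. When $\sigma$ is invertible,
\[
I(f)=\frac12\int_0^T\big|\sigma^{-1}(f)\big(\alpha(f)\dot f-b(f)\big)\big|^2\,ds
\]
for $f\in W^{1,2}(0,T;\reals^d)$ with $f(0)=q$, and $I(f)=+\infty$ for all other $f$.

A family $\{X_\e\}$ of random elements of $C([0,T];\reals^d)$ satisfies the \emph{large deviation principle with action functional $I$} if the sets $\{I\leq a\}$, $a<\infty$, are compact and
\[
\limsup_{\e\to0}\e\log\Pro(X_\e\in F)\leq-\inf_F I,\qquad
\liminf_{\e\to0}\e\log\Pro(X_\e\in G)\geq-\inf_G I
\]
for all closed sets $F$ and open sets $G$. The result to be proved is the following.

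\begin{Theorem}
\label{main}
If Hypothesis \ref{H1} holds, the solutions $\{q_\e\}$ of \eqref{second} satisfy the large deviation principle in $C([0,T];\reals^d)$ with the action functional \eqref{action}.
\end{Theorem}

Apart from It\^o calculus, we use two classical facts, neither of which concerns second order equations. The first is the Freidlin--Wentzell theorem \cite{fw}, which for equation \eqref{first} is also recalled as known in \cite[Section 2]{cf}. The version below is contained in \cite[Theorem 3.1]{chf}, where it is stated in the equivalent form of a Laplace principle.

\begin{Theorem}
\label{FW}
Let $\bar b$ and $\bar\sigma$ be locally Lipschitz, with at most linear growth. Then the solutions of $dg_\e=\bar b(g_\e)\,dt+\sqrt\e\,\bar\sigma(g_\e)\,dw$, $g_\e(0)=q$, satisfy the large deviation principle with the action functional \eqref{action}.
\end{Theorem}

The second is the invariance of large deviations under exponential equivalence \cite[Theorem 4.2.13]{dz}.

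\begin{Theorem}
\label{transfer}
Let $q_\e$ and $g_\e$ be random elements of $C([0,T];\reals^d)$, defined on the same probability space, such that
\begin{equation}
\label{equiv}
\lim_{\e\to0}\e\log\Pro\big(\|q_\e-g_\e\|>\eta\big)=-\infty\qquad\text{for every }\eta>0.
\end{equation}
If $\{g_\e\}$ satisfies the large deviation principle with action functional $I$, then so does $\{q_\e\}$.
\end{Theorem}

It is thus enough to prove \eqref{equiv} for the solutions of \eqref{second} and \eqref{first} driven by the same Brownian motion.

\section{Proof of Theorem \ref{main}}
\label{sec3}

Omitting the index $\e$ from the new processes, we set
\[
v=\e^2\dot q_\e,\qquad y=q_\e+\gamma(q_\e)v-g_\e,\qquad \Phi=\e+|y|^2+|v|^2 .
\]
With $\kappa=1+1/\alpha_0$ we have
\begin{equation}
\label{dist}
|q_\e-g_\e|\leq|y|+|v|/\alpha_0\leq\kappa\sqrt\Phi .
\end{equation}
Equation \eqref{second} says that $dq_\e=\e^{-2}v\,dt$ and
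\begin{equation}
\label{dv}
dv=\big[b(q_\e)-\e^{-2}\alpha(q_\e)v\big]\,dt+\sqrt\e\,\sigma(q_\e)\,dw .
\end{equation}
The process $\gamma(q_\e)$ has $C^1$ paths, so the product rule for $\gamma(q_\e)v$ has no It\^o correction. The friction term in $\gamma(q_\e)\,dv$ cancels $dq_\e$, and we obtain
\begin{equation}
\label{dy}
dy=\big[\bar b(q_\e)-\bar b(g_\e)+\e^{-2}\langle\nabla\gamma(q_\e),v\rangle\,v\big]\,dt
+\sqrt\e\,\big[\bar\sigma(q_\e)-\bar\sigma(g_\e)\big]\,dw .
\end{equation}

\begin{Lemma}
\label{lemma}
Let $R>|q|$, let $\delta>0$ satisfy $2K\delta\leq\alpha_0$, and define
\[
\tau=T\wedge\inf\big\{t\geq0\,:\,\Phi(t)\geq\delta^2\ \text{ or }\ |g_\e(t)|\geq R\big\}.
\]
There is a constant $c$, independent of $\e$, such that for all sufficiently small $\e$
\begin{equation}
\label{moment}
\E\big[\Phi(\tau)^{1/\e}\big]\leq\big(e^{cT}\,\Phi(0)\big)^{1/\e}.
\end{equation}
\end{Lemma}

\begin{proof}
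Let $\e\leq1$. Since $\Phi\geq\e>0$, It\^o's formula applies to $\Phi^{1/\e}$, and \eqref{dv} and \eqref{dy} give
\begin{equation}
\label{ito}
d\,\Phi^{1/\e}=\frac1\e\,\Phi^{1/\e-1}\Big[\Big(A+\frac{1-\e}{2}\,\frac{|S|^2}{\Phi}\Big)dt+\sqrt\e\,\langle S,dw\rangle\Big],
\end{equation}
where $A$ and $S$ are the coefficients in $d\Phi=A\,dt+\sqrt\e\,\langle S,dw\rangle$, namely
\begin{align*}
A&=2\langle y,\bar b(q_\e)-\bar b(g_\e)\rangle+\e\,|\bar\sigma(q_\e)-\bar\sigma(g_\e)|^2+\e\,|\sigma(q_\e)|^2+2\langle v,b(q_\e)\rangle\\
&\qquad+\frac2{\e^2}\Big[\langle\nabla\gamma(q_\e),v\rangle\langle y,v\rangle-\alpha(q_\e)|v|^2\Big],\\[1mm]
S&=2\big[\bar\sigma(q_\e)-\bar\sigma(g_\e)\big]^{\top}y+2\,\sigma(q_\e)^{\top}v .
\end{align*}

Let $t<\tau$. Then $|y|\leq\delta$ and, by \eqref{dist}, both $q_\e$ and $g_\e$ lie in the ball $\{|x|\leq R+\kappa\delta\}$. On this ball $b,\sigma$ are bounded and $\bar b,\bar\sigma$ are Lipschitz. Below, $c$ denotes positive constants that do not depend on $\e$.

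By \eqref{dist} and $\e\leq\Phi$, the first three terms of $A$ are at most $c\,\Phi$. The fourth is at most $c|v|\leq c\,(\e+|v|^2/\e)$. By the choice of $\delta$, the last is at most
\[
\frac2{\e^2}\,(K\delta-\alpha_0)\,|v|^2\leq-\frac{\alpha_0}{\e^2}\,|v|^2 .
\]
Also $|S|\leq c\,(\Phi+|v|)$ by \eqref{dist}, so that $|S|^2/\Phi\leq c\,(\Phi+|v|^2/\e)$. Altogether,
\begin{equation}
\label{drift}
A+\frac{1-\e}2\,\frac{|S|^2}{\Phi}\leq c\,\Phi+\Big(\frac c\e-\frac{\alpha_0}{\e^2}\Big)|v|^2\leq c\,\Phi
\end{equation}
as soon as $\e\leq\alpha_0/c$.

The integrands in \eqref{ito} are bounded for $t<\tau$. Hence \eqref{drift} shows that $e^{-ct/\e}\,\Phi(t)^{1/\e}$, stopped at $\tau$, is a supermartingale. Since $\tau\leq T$, this yields \eqref{moment}.
\end{proof}

By Theorems \ref{FW} and \ref{transfer}, the next statement completes the proof of Theorem \ref{main}.

\begin{Theorem}
\label{expeq}
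If Hypothesis \ref{H1} holds, the solutions of \eqref{second} and \eqref{first} satisfy \eqref{equiv}.
\end{Theorem}

\begin{proof}
Given $\eta>0$, choose $\delta>0$ with $2K\delta\leq\alpha_0$ and $\kappa\delta\leq\eta$, and let $R>|q|$. If $\|q_\e-g_\e\|>\eta$, then $\Phi$ exceeds $\delta^2$ somewhere in $[0,T]$, by \eqref{dist}. If moreover $\|g_\e\|<R$, then $\Phi(\tau)\geq\delta^2$. Markov's inequality and Lemma \ref{lemma} therefore give, for small $\e$,
\[
\Pro\big(\|q_\e-g_\e\|>\eta\big)\leq\big(e^{cT}\,\Phi(0)/\delta^2\big)^{1/\e}+\Pro\big(\|g_\e\|\geq R\big).
\]
Since $\Phi(0)=\e+\e^2(1+\gamma(q)^2)|p|^2\to0$, the first term is smaller than $e^{-M/\e}$ for any given $M$ once $\e$ is small. Applying Theorem \ref{FW} to the second term, we get
\[
\limsup_{\e\to0}\e\log\Pro\big(\|q_\e-g_\e\|>\eta\big)\leq-\inf_{\|f\|\geq R}I(f).
\]
The level sets of $I$ are compact, hence bounded, so the right-hand side tends to $-\infty$ as $R\to\infty$.
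\end{proof}

\section{Some extensions and remarks}
\label{sec4}

The proof does not depend on the friction being scalar, or on the mass being exactly $\e^2$.

\begin{Theorem}
\label{general}
Let $b$ and $\sigma$ be as in Hypothesis \ref{H1}, and let $\alpha\in C^1_b(\reals^d;\reals^{d\times d})$ satisfy $\langle\alpha(x)h,h\rangle\geq\alpha_0|h|^2$ for all $x,h\in\reals^d$ and some $\alpha_0>0$. Let $q_\e$ solve
\[
\mu_\e\,\ddot q_\e=b(q_\e)-\alpha(q_\e)\dot q_\e+\sqrt\e\,\sigma(q_\e)\dot w,\qquad q_\e(0)=q,\quad\dot q_\e(0)=p_\e\in\reals^d,
\]
where $\mu_\e>0$, $\mu_\e\to0$ and $\mu_\e p_\e\to0$ as $\e\to0$. Put $\bar b=\alpha^{-1}b$ and $\bar\sigma=\alpha^{-1}\sigma$, and let $g_\e$ be as in Theorem \ref{FW}. Then \eqref{equiv} holds, and $\{q_\e\}$ satisfies the large deviation principle with the action functional \eqref{action}.
\end{Theorem}

\begin{proof}
The matrix $\gamma=\alpha^{-1}$ is of class $C^1_b$ and has operator norm at most $1/\alpha_0$. Choose $K$ such that $|(\partial_h\gamma)(x)\,h|\leq K|h|^2$ for all $x$ and $h$, where $\partial_h$ is the derivative along $h$. We repeat Section \ref{sec3} with
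\[
v=\mu_\e\dot q_\e,\qquad \rho=\e+\sqrt{\mu_\e},\qquad\Phi=\rho+|y|^2+|v|^2 .
\]
In \eqref{dv} the factor $\e^{-2}$ becomes $\mu_\e^{-1}$, and the quadratic term in \eqref{dy} becomes $\mu_\e^{-1}(\partial_v\gamma)(q_\e)\,v$. For $t<\tau$, the last term of $A$ is then at most $-\alpha_0|v|^2/\mu_\e$. Using $\e\leq\rho\leq\Phi$ and $|v|\leq\rho+|v|^2/\rho$ in the other terms, we find, in place of \eqref{drift},
\[
A+\frac{1-\e}2\,\frac{|S|^2}{\Phi}\leq c\,\Phi+\Big(\frac c\rho-\frac{\alpha_0}{\mu_\e}\Big)|v|^2 .
\]
This is at most $c\,\Phi$ for small $\e$, because $\mu_\e/\rho\leq\sqrt{\mu_\e}\to0$. So \eqref{moment} holds. We still have \eqref{dist} and $\Phi(0)\to0$, and the rest of the proof is unchanged.
\end{proof}

We close by relating this to two generalizations mentioned at the end of \cite{cf}.

\begin{enumerate}
\item Suppose the noise in \eqref{original} is multiplied by $\e^{-\beta}$, with $\beta<1/2$. The rescaled equation then has mass $\e^2$ and noise $\e^{1/2-\beta}\sigma\dot w$. Theorem \ref{general}, with $\e^{1-2\beta}$ as the small parameter, gives the large deviation principle with normalizing factor $\e^{1-2\beta}$.

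\item Theorem \ref{general} covers anisotropic damping whose symmetric part is uniformly positive definite. It makes no claim for matrices subject only to a condition on their eigenvalues.
\end{enumerate}

\end{document}
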